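\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\arc}{\boxplus_{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[Th]{Remark}

\title{Regularization by rectangular free convolution, the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; secondary 60E07, 30E20, 60B20}
\keywords{Rectangular free convolution, regularization, subordination, H\"older continuity, infinitely divisible distributions}

\begin{document}

\begin{abstract}
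The rectangular free convolution $\arc$, $0<\la<1$, describes the singular values of a sum of large independent rectangular random matrices in generic position. Belinschi, Benaych-Georges and Guionnet proved regularity results for $\mu\arc\nu$ when $\mu$ is infinitely divisible and satisfies further conditions. We treat all symmetric probability measures $\mu,\nu\neq\delta_0$. Outside an explicit finite set, $\mu\arc\nu$ has a locally $1/3$-H\"older density, which is analytic where it is positive. We determine the atoms, the points where the density is unbounded, and the pairs for which the support avoids the origin. We then characterize the measures, and the semigroups, whose convolution with every symmetric law has a continuous density which is positive and analytic at all points $x\ne0$ except those where the Cauchy transform $G$ satisfies $1-1/\la<xG(x)<0$. The threshold is an infinite fourth moment. These results are optimal for every $\mu\ne\delta_0$: for suitable $\nu$ the exponent $1/3$ is attained, and for suitable $\nu$ the density fails to be analytic on a Cantor set of positive Lebesgue measure.
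\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ and $B$ be independent $N\times N'$ random matrices, one of which has a law invariant under left and right multiplication by unitary matrices. Suppose that $N/N'\to\la\in[0,1]$ and that the symmetrized distributions of the singular values of $A$ and $B$ converge to $\mu$ and $\nu$. Benaych-Georges \cite{BG1} showed that the corresponding distribution for $A+B$ converges to a measure $\mu\arc\nu$, the rectangular free convolution of $\mu$ and $\nu$. For $\la=1$ this is Voiculescu's free convolution $\mu\boxplus\nu$. In this paper $0<\la<1$.

Belinschi, Benaych-Georges and Guionnet \cite{BBG} asked which measures $\mu$ smooth out all other measures. Their property (H) requires the convolution of $\mu$ with every $\nu$ to have a positive analytic density on the whole line. In the square case they found a sufficient condition \cite[Theorem 3.1]{BBG}. Huang and Wang \cite{HW} later characterized the infinitely divisible laws with property (H); one of their two conditions is that the second moment be infinite. The atoms and the Lebesgue decomposition of $\mu\boxplus\nu$ are known for arbitrary pairs, by the work of Bercovici and Voiculescu \cite{BV} and of Belinschi \cite{B1,B2}.

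Less is known in the rectangular case. The convolution with the rectangular Gaussian law was studied by Dozier and Silverstein \cite{DS}. To our knowledge, the most general results on the density remain those of \cite[Section 4]{BBG}, where $\mu$ is infinitely divisible. It is shown there that the support of $\mu\arc\nu$ avoids the origin when $\mu(\{0\})+\nu(\{0\})<1$, so that (H) fails. The rectangular counterpart of their square theorem, \cite[Corollary 4.6 and Proposition 4.10]{BBG}, gives a continuous density which is analytic on an open set of full mass. It assumes a growth condition and a boundary condition on the rectangular $R$-transform of $\mu$, and it leaves open whether the remaining closed set can be removed.

In Section \ref{sec:pair} we remove all the hypotheses on $\mu$. Theorem \ref{th:pair} applies to any symmetric $\mu,\nu\neq\delta_0$. It gives a locally $1/3$-H\"older density, analytic where it is positive, outside a finite set which is read off the atoms of $\mu$ and $\nu$, and it says what happens at each point of that set. In particular, the conclusions just quoted hold for all $\nu\ne\delta_0$ if and only if $\mu$ has no atom.

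In Section \ref{sec:H} we turn to positivity. Put
$$\Lambda=(1-1/\la,\,0),$$
an interval which becomes empty when $\la=1$, and whose closure is implicit in the proof of \cite[Proposition 4.10]{BBG}. We call a symmetric probability measure $\kappa$ {\it $\la$-regular} if its Cauchy transform $G_\kappa$ extends continuously, with finite values, from the upper half-plane to the real line, and if at every $x\neq0$ either the density is positive and analytic, or $xG_\kappa(x)\in\Lambda$. We consider the following property of $\mu$.

\medskip
\noindent{\rm (H$_\la$)} {\it The measure $\mu\arc\nu$ is $\la$-regular for every symmetric probability measure $\nu$.}
\medskip

Our main result, Theorem \ref{th:H}, is that $\mu$ satisfies (H$_\la$) if and only if it is itself $\la$-regular and has an infinite {\it fourth} moment. Corollary \ref{cor:sg} gives the criterion for semigroups in terms of the L\'evy measure. Unlike in the square case, some of these semigroups have finite variance.

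Section \ref{sec:neg} shows that one cannot ask for more. Whatever $\mu\neq\delta_0$ is, the zeros allowed by (H$_\la$) do occur: for a suitable $\nu$ the density vanishes, and is not analytic, on a Cantor set of positive Lebesgue measure. Thus the closed set left over in \cite[Proposition 4.10]{BBG} can never be removed. It carries no mass, as that proposition says, but in general it is neither discrete nor Lebesgue negligible, contrary to its informal description in \cite{BBG}. For another $\nu$, the density has no H\"older exponent better than $1/3$.

The proofs use subordination in two variables. The fixed point equation is that of Belinschi and Bercovici \cite{BB}, in the operator-valued form of Belinschi, Mai and Speicher \cite{BMS}; we derive it here for unbounded measures. Atoms of operator-valued convolutions were studied through subordination in \cite{BBL}, and a scalar version of our stability inequality \eqref{cycles} can be found in \cite{BBH}. The exponent $1/3$ goes back to Biane \cite{Bi} for the semicircular law, and the plan of deducing it from a bound on the linearized equation follows Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK}. The main work here is to obtain such a bound with no assumption on the measures, including at points where a subordination function is infinite.

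\section{Prerequisites in complex analysis and rectangular free probability}

\subsection{Complex analysis and linear algebra}\label{sec:facts}
We write $A\lesssim B$ if $A/B$ is bounded above, and $A\asymp B$ if also $B\lesssim A$. The constants may depend on $\la$, on the measures, and on the bounds assumed in the statement at hand. Let $\C^\pm$ be the open upper and lower half-planes, and let $G_\kappa(s)=\int(s-x)^{-1}d\kappa(x)$, $s\in\C^+$. We use the following classical facts.
\begin{itemize}
\item[(A)] One has $\kappa(\{x\})=\lim_{\eta\downarrow0}i\eta G_\kappa(x+i\eta)$. If $G_\kappa$ extends continuously to an open interval, then $\kappa$ has the density $-\Im G_\kappa/\pi$ there, and this density is analytic exactly where $G_\kappa$ extends analytically. If $\kappa$ has a bounded density near $x$, then $\Im G_\kappa(x+i\eta)=O(1)$ and $G_\kappa(x+i\eta)=O(\log(1/\eta))$.
\item[(B)] Let $0<\theta<1$. If $|G_\kappa'(s)|\lesssim(\Im s)^{\theta-1}$ near $x\in\R$ (Hardy--Littlewood), or if $\kappa$ has a $\theta$-H\"older density near $x$ (Privalov), then $G_\kappa$ is $\theta$-H\"older up to the real line near $x$.
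\item[(C)] A limit of $G_\kappa$ along a path in $\C^+$ ending at $x$ is also its nontangential limit at $x$ (Lindel\"of).
\item[(D)] If $\int(y-x)^{-2}d\kappa(x)<\infty$, then $G_\kappa(y+i\eta)=G_\kappa(y)+i\eta G_\kappa'(y)+o(\eta)$, where $G_\kappa(y)$ and $G'_\kappa(y)$ are the real numbers given by the usual integrals (dominated convergence).
\end{itemize}
In such integrals we use the convention $1/0=\infty$. We denote the spectral radius by $r(\cdot)$.

\begin{lem}\label{lem:22}
Let $P,Q$ be $2\times2$ matrices with $|Q_{jk}|\le P_{jk}$, $r(P)<1$ and $P_{12}P_{21}\gtrsim1$. Put $\eps=|\det(1-Q)|^{1/2}$. Then
$$P_{11}-\Re Q_{11}\lesssim\eps^2,\qquad P_{12}P_{21}-\Re(Q_{12}Q_{21})\lesssim\eps^2.$$
\end{lem}

\begin{proof}
Put $A_j=1-P_{jj}$, $B=P_{12}P_{21}$, $Z=Q_{12}Q_{21}$ and $d_j=P_{jj}-\Re Q_{jj}\ge0$. Since $r(P)<1$, we have $0<A_j\le1$ and $|Z|\le B<A_1A_2$. Hence $A_j\asymp1$ and $\eps\lesssim1$. Now
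$$\eps^2\ge(A_1+d_1)(A_2+d_2)-|Z|\ge A_2d_1+A_1d_2+(A_1A_2-B)+(B-|Z|),$$
so each of the four terms is $O(\eps^2)$. This proves the first bound, and gives $|P_{jj}-Q_{jj}|^2\le2d_j\lesssim\eps^2$. It follows that $Z=(1-Q_{11})(1-Q_{22})+O(\eps^2)=B+O(\eps)$. Finally, $2B(B-\Re Z)=|B-Z|^2+B^2-|Z|^2\lesssim\eps^2$.
\end{proof}

\subsection{Rectangular free convolution and its transforms}
From now on $\mu$ and $\nu$ are symmetric probability measures on $\R$. Let $\rho_\mu$ be the image of $\mu$ under $x\mapsto x^2$, let $\Omega=\C\setminus[0,\infty)$, and let $T(m)=(1+m)(1+\la m)$. For $w\in\Omega$, and more generally whenever the expressions make sense, put
$$g_\mu(w)=\int\frac{d\rho_\mu(t)}{w-t},\qquad M_\mu(w)=\int\frac{t\,d\rho_\mu(t)}{w-t},\qquad H_\mu(w)=\frac{T(M_\mu(w))}{w}.$$
We also write $p_\mu=1+M_\mu=wg_\mu$ and $q_\mu=1+\la M_\mu$, so that $H_\mu=g_\mu q_\mu$ and $p_\mu(s^2)=sG_\mu(s)$. Our $M_\mu$ and $H_\mu$ are those of \cite{BBG} evaluated at $1/w$. If $x\neq0$ and $G_\mu(x)$ is real, then
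\begin{equation}\label{LambdaH}
xG_\mu(x)\in\Lambda\iff H_\mu(x^2)<0.
\end{equation}

As $w\to-\infty$ we have $M_\mu\to0$, $wM_\mu'\to0$ and $wH_\mu'/H_\mu\to-1$. Hence the relation $C_\mu(H_\mu(w))=M_\mu(w)$ defines a real analytic function $C_\mu$ on some interval $(-\eps,0)$, and
\begin{equation}\label{Csmall}
C_\mu(H)\to0,\qquad HC_\mu'(H)\to0\qquad(H\uparrow0).
\end{equation}
This is the rectangular $R$-transform. By \cite{BG1}, $\mu\arc\nu$ is the unique symmetric probability measure such that $C_{\mu\arc\nu}=C_\mu+C_\nu$. Dilating $\mu$ by $\sqrt\delta$ replaces $C_\mu(H)$ by $C_\mu(\delta H)$, so $\arc$ commutes with dilations.

\subsection{Subordination in two variables}
Let $\HH=\C^+\times\C^+$, $\one=(1,1)$, $\la_1=1$, $\la_2=\la$ and $\rho_{\mu,j}=\la_j\rho_\mu+(1-\la_j)\delta_0$. From now on $\{j,k\}=\{1,2\}$. For $u\in\HH$ put $w=u_1u_2\in\Omega$ and
$$G_{\mu,j}(u)=\int\frac{u_k\,d\rho_{\mu,j}(t)}{w-t}=\frac{1+\la_jM_\mu(w)}{u_j},\qquad h_{\mu,j}(u)=\frac1{G_{\mu,j}(u)}-u_j.$$
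Then $G_{\mu,1}G_{\mu,2}=H_\mu(w)$ and
\begin{equation}\label{ImG}
-\Im G_{\mu,j}(u)=\int\frac{|u_k|^2\,\Im u_j+t\,\Im u_k}{|w-t|^2}\,d\rho_{\mu,j}(t)>0.
\end{equation}
In particular $H_\mu(\Omega)\subset\Omega$. Consider in $L^2(\rho_{\mu,j})$ the functions
$$\phi_j^u(t)=\frac{u_k}{G_{\mu,j}(u)(w-t)}-1,\qquad\psi_j^u(t)=\frac{\sqrt t}{G_{\mu,j}(u)(w-t)}.$$
The first has mean zero. The identity $\hat u_k(w-t)-u_k(\hat w-t)=u_k\hat u_k(u_j-\hat u_j)+t(u_k-\hat u_k)$, where $\hat w=\hat u_1\hat u_2$, gives
\begin{equation}\label{diff}
h_{\mu,j}(u)-h_{\mu,j}(\hat u)=(u_j-\hat u_j)\int\phi_j^u\phi_j^{\hat u}\,d\rho_{\mu,j}+(u_k-\hat u_k)\int\psi_j^u\psi_j^{\hat u}\,d\rho_{\mu,j}.
\end{equation}
Let $S_\mu(u)$ be the matrix with entries $S_{jj}=\int|\phi_j^u|^2d\rho_{\mu,j}$ and $S_{jk}=\int|\psi_j^u|^2d\rho_{\mu,j}$. Let $\Delta_\mu(u)$ be defined in the same way without the absolute values. By \eqref{diff}, $\Delta_\mu$ is the Jacobian matrix of $h_\mu=(h_{\mu,1},h_{\mu,2})$, and
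\begin{equation}\label{Imh}
\Im h_\mu(u)=S_\mu(u)\,\Im u.
\end{equation}
These definitions make sense for every $u\in\C^2$ such that $w\notin\supp\rho_\mu\cup\{0\}$ and $H_\mu(w)\ne0$. When such a $u$ is real, $\Delta_\mu(u)=S_\mu(u)$.

Conjugation by $\operatorname{diag}(\sqrt\la\,|G_{\mu,1}|,|G_{\mu,2}|)$ and by $\operatorname{diag}(\sqrt\la\,G_{\mu,1},G_{\mu,2})$ turns $S_\mu$ and $\Delta_\mu$, respectively, into symmetric matrices
$$\tilde S_\mu=\begin{pmatrix}\alpha_\mu&\gamma_\mu\\ \gamma_\mu&\beta_\mu\end{pmatrix},\qquad\tilde\Delta_\mu=\begin{pmatrix}a_\mu&c_\mu\\ c_\mu&b_\mu\end{pmatrix}$$
which depend only on $w$. To describe them, write $\E$ for integration against $\rho_\mu$ and put
$$\xi=\frac t{w-t},\quad V_\mu=\E|\xi-M_\mu|^2,\quad W_\mu=\E\Big|\frac1{w-t}-g_\mu\Big|^2=\frac{V_\mu}{|w|^2},\quad I_\mu=\E\frac t{|w-t|^2}.$$
Dropping the index $\mu$, we find
\begin{gather}
\alpha=\frac V{|p|^2}=\frac W{|g|^2},\quad\beta=\la\,\frac{V+(1-\la)|M|^2}{|q|^2},\quad\gamma=\frac{\sqrt\la\,I}{|H|}=\frac{\sqrt\la\,\E|\xi(1+\xi)|}{|T(M)|},\label{greek}\\
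a=\frac{\E\xi^2-M^2}{p^2},\quad b=\frac{\la\E\xi^2-\la^2M^2}{q^2},\quad c=\frac{\sqrt\la}H\,\E\frac t{(w-t)^2}=\frac{\sqrt\la\,\E[\xi(1+\xi)]}{pq}.\label{latin}
\end{gather}
If $\mu\neq\delta_0$, then
\begin{equation}\label{lower}
I\gtrsim(1+|w|)^{-2},\qquad|q|^2\beta\ge\la(1-\la)\E|\xi|^2\gtrsim(1+|w|)^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{var}
W=\frac12\iint\frac{(t-t')^2}{|w-t|^2|w-t'|^2}\,d\rho_\mu(t)\,d\rho_\mu(t'),
\end{equation}
so that $W\gtrsim1$ for bounded $w$, unless $\rho_\mu$ is a point mass.

The subordination equations are
\begin{equation}\label{system}
u=s\one+h_\nu(v),\qquad v=s\one+h_\mu(u).
\end{equation}

\begin{rmq}\label{rmq:scalar}
Solutions can be built from scalar data. Let $s\neq0$, and let $w_\mu,w_\nu\neq0$ lie outside the supports of $\rho_\mu,\rho_\nu$. Put $M=M_\mu(w_\mu)+M_\nu(w_\nu)$, and suppose that $H_\mu(w_\mu)=H_\nu(w_\nu)=T(M)/s^2\neq0$. Define
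\begin{equation}\label{scalar}
G_j=\frac{1+\la_jM}s,\qquad u_j=\frac{1+\la_jM_\mu(w_\mu)}{G_j},\qquad v_j=\frac{1+\la_jM_\nu(w_\nu)}{G_j}.
\end{equation}
Then $u_1u_2=w_\mu$, $v_1v_2=w_\nu$, $G_{\mu,j}(u)=G_{\nu,j}(v)=G_j$ and $u_j+v_j-s=1/G_j$. Hence \eqref{system} holds.
\end{rmq}

\begin{propo}\label{prop:sub}
Let $\kappa=\mu\arc\nu$. For each $s\in\C^+$ the system \eqref{system} has a unique solution $(u,v)\in\HH^2$. It is analytic in $s$, purely imaginary for $s\in i(0,\infty)$, and satisfies $r(S_\nu(v)S_\mu(u))<1$. With $w_\mu=u_1u_2$ and $w_\nu=v_1v_2$, we have
$$M_\kappa(s^2)=M_\mu(w_\mu)+M_\nu(w_\nu),\qquad H_\kappa(s^2)=H_\mu(w_\mu)=H_\nu(w_\nu),$$
and \eqref{scalar} holds. In particular $G_1=G_\kappa(s)$ and $G_2=\la G_1+(1-\la)/s$.
\end{propo}

\begin{proof}
By \eqref{Imh}, the map $\Phi_s(u)=s\one+h_\nu(s\one+h_\mu(u))$ sends $\HH$ into itself. Suppose that $(\hat u,\hat v)\in\HH^2$ is a solution. Then $S_\nu(\hat v)S_\mu(\hat u)\Im\hat u<\Im\hat u$ entrywise, so this matrix has spectral radius less than $1$. Put $X_j(u)=|u_j-\hat u_j|^2/\Im u_j$. By \eqref{diff}, \eqref{Imh} and the Cauchy--Schwarz inequality,
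$$|h_{\mu,j}(u)-h_{\mu,j}(\hat u)|^2\le\Im h_{\mu,j}(u)\,\big(S_\mu(\hat u)X(u)\big)_j.$$
Using the same inequality for $\nu$, we get $X(\Phi_s(u))\le S_\nu(\hat v)S_\mu(\hat u)X(u)$. So all orbits of $\Phi_s$ converge to $\hat u$, which proves uniqueness.

For $s=i\eta$ with $\eta$ large, the identity $C_\kappa=C_\mu+C_\nu$ at the point $H_\kappa(s^2)$ provides negative numbers $w_\mu,w_\nu$ as in Remark \ref{rmq:scalar}. The resulting solution is purely imaginary and lies in $\HH^2$. By Vitali's theorem, the analytic maps $s\mapsto\Phi_s^{\circ n}(i\one)$ converge on all of $\C^+$. Their limit is an analytic fixed point with $\Im u_j\ge\Im s$. The other assertions follow by analytic continuation.
\end{proof}

In what follows, quantities with index $\mu$ or $\nu$ are evaluated at this solution unless another argument is shown. We write $\eta=\Im s$, $M=M_\kappa(s^2)$, $H=H_\kappa(s^2)=G_1G_2$ and $F_j=1/G_j$. The matrix $P=\tilde S_\mu\tilde S_\nu$ is conjugate to $S_\mu S_\nu$. Therefore $P_{11}$, $P_{22}$ and $P_{12}P_{21}$ are less than $1$, and so
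\begin{equation}\label{cycles}
\alpha_\mu\alpha_\nu,\quad\beta_\mu\beta_\nu,\quad\gamma_\mu\gamma_\nu,\quad\alpha_\mu\beta_\mu\gamma_\nu^2,\quad\alpha_\nu\beta_\nu\gamma_\mu^2\quad\text{are all less than }1.
\end{equation}

\section{The convolution of two arbitrary measures}\label{sec:pair}

\subsection{A result of regularity}
In this section $\mu,\nu\neq\delta_0$ and $\kappa=\mu\arc\nu$. Define
$$e(x)=\max\big\{\mu(\{x\})+\nu(\{0\}),\ \mu(\{0\})+\nu(\{x\})\big\}-1,\qquad E=\{x\in\R:e(x)\ge0\}.$$
The set $E$ is finite. It is empty if one of the two measures has no atom, or if neither has an atom at the origin.

\begin{Th}\label{th:pair}
Let $\mu,\nu\ne\delta_0$ be symmetric probability measures.
\begin{enumerate}
\item[(i)] $G_\kappa$ extends to a locally $1/3$-H\"older function on $(\C^+\cup\R)\setminus E$. Thus $\kappa$ has no singular continuous part, and has a locally $1/3$-H\"older density $f$ on $\R\setminus E$. This density is analytic wherever it is positive.
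\item[(ii)] $\kappa(\{x\})=\max\{e(x),0\}$ for all $x\in\R$.
\item[(iii)] If $x\in E\setminus\{0\}$, then $|G_\kappa(x+i\eta)|\to\infty$ as $\eta\downarrow0$. If moreover $e(x)=0$, then $f$ is unbounded near $x$.
\item[(iv)] The origin lies outside the support of $\kappa$ if and only if $e(0)<0$. When $e(0)=0$, define $A\in(0,\infty]$ by
$$(1-\la)A^2=T(-\nu(\{0\}))\int_{x\ne0}\frac{d\mu(x)}{x^2}+T(-\mu(\{0\}))\int_{x\neq0}\frac{d\nu(x)}{x^2}.$$
If $A<\infty$, then $f(x)\to A/\pi$ as $x\to0$. If $A=\infty$, then $f$ is unbounded near $0$.
\end{enumerate}
\end{Th}

The proof takes up the rest of the section. We begin with two lemmas on the subordination functions along a sequence of points $s\in\C^+$, whose index we omit.

\begin{lem}\label{lem:blow}
We have $\min\{|M_\mu|,|M_\nu|\}\lesssim1$ on $\C^+$. If $s\to x\in\R\setminus\{0\}$ and $|G_1|\to\infty$ along a sequence, then $w_\mu$ and $w_\nu$ are bounded and $\limsup\eta/\Im F_1\le e(x)$. In particular, $x\in E$.
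\end{lem}

\begin{proof}
By \eqref{greek}, $\gamma_\mu\ge\sqrt\la\,(|M_\mu|^2-|M_\mu|)/|T(M_\mu)|$ when $|M_\mu|\ge1$. The right side tends to $\la^{-1/2}>1$ as $M_\mu\to\infty$. Since $\gamma_\mu\gamma_\nu<1$, the first assertion follows.

For the second, we may pass to subsequences and assume by symmetry that $M_\nu$ is bounded. By \eqref{scalar}, $v_j\to0$ and $u_j=s-\la_jM_\nu/G_j\to x$. So $w_\mu\to x^2$ and $w_\nu\to0$. The Cauchy transform of $\rho_\mu$ at $w_\mu$ is $G_1/u_2$, that of $\rho_{\nu,j}$ at $w_\nu$ is $G_j/v_k$, and all three tend to infinity. In general, if $w\to t_0$ and $G_\rho(w)\to\infty$, then the Cauchy--Schwarz inequality gives, for each neighbourhood $U$ of $t_0$,
$$|G_\rho(w)|^2\le(\rho(U)+o(1))\int_U|w-t|^{-2}d\rho(t).$$
Inserting this in \eqref{ImG} and shrinking $U$, we obtain
$$\Im u_1+\Im u_2\le\big(2\mu(\{x\})+o(1)\big)\Im F_1,\qquad\Im v_j\le\big(\la_j\nu(\{0\})+1-\la_j+o(1)\big)\Im F_j.$$
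Since $|\Im G_1|\ge\eta|G_1|^2$, we have $\Im G_2\sim\la\Im G_1$ as well as $G_2\sim\la G_1$. Hence $\Im F_2\sim\Im F_1/\la$. Adding the two identities $\Im F_j+\eta=\Im u_j+\Im v_j$ and dividing by $\Im F_1$ yields
$$1+\frac1\la+\frac{2\eta}{\Im F_1}\le2\mu(\{x\})+2\nu(\{0\})+\frac1\la-1+o(1).\qedhere$$
\end{proof}

\begin{lem}\label{lem:bdd}
Consider a sequence along which $|s|\asymp1$ and $G_1$ is bounded. Then $M_\mu$, $M_\nu$ and $H$ are bounded, and the following hold.
\begin{enumerate}
\item[(1)] $w_\mu$ and $w_\nu$ do not both tend to infinity.
\item[(2)] If $w_\mu$ is bounded, then
\begin{gather*}
I_\mu\asymp1,\qquad I_\nu\asymp|H|^2\asymp(1+|w_\nu|)^{-2},\qquad\gamma_\mu\asymp|H|^{-1},\qquad\gamma_\nu\asymp|H|,\\
\alpha_\mu,\ \beta_\mu,\ \alpha_\mu\beta_\mu\lesssim|H|^{-2},\qquad\alpha_\nu\lesssim1,\qquad|H|^2\lesssim\beta_\nu\lesssim1,
\end{gather*}
and $\int|w_\mu-t|^{-2}d\rho_\mu(t)\lesssim1$.
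\item[(3)] If $w_\nu\to\infty$, then $\nu$ has a finite fourth moment.
\end{enumerate}
The same holds with $\mu$ and $\nu$ exchanged.
\end{lem}

\begin{proof}
The quantities $M=sG_1-1$ and $H=T(M)/s^2$ are bounded. By Lemma \ref{lem:blow}, so are $M_\mu$ and $M_\nu$, and hence $Hw_\mu=T(M_\mu)$ and $Hw_\nu=T(M_\nu)$.

(1) For either measure, \eqref{greek} gives $\sqrt{\alpha\beta}\ge\sqrt\la\,V/|pq|$ and $\gamma\ge\sqrt\la\,(|Mp|-V)/|pq|$. Thus, by \eqref{cycles},
$$\frac{\la V_\mu|M_\nu|}{|T(M_\mu)\,q_\nu|}\le\sqrt{\alpha_\mu\beta_\mu}\,\big(\gamma_\nu+\sqrt{\alpha_\nu\beta_\nu}\big)\le2.$$
Suppose that $w_\mu\to\infty$. Then
$$|T(M_\mu)|=|Hw_\mu|\lesssim|H(w_\mu-s^2)|=|T(M_\mu)-T(M)|\lesssim|M_\nu|,$$
so $V_\mu\lesssim1$. The functions $t/(w_\mu-t)$ are then bounded in $L^2(\rho_\mu)$ and tend to $0$ pointwise, whence $M_\mu\to0$. If also $w_\nu\to\infty$, we get $M\to0$ and $|H|\asymp1$. This contradicts the boundedness of $Hw_\mu$.

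(2) By \eqref{lower}, $I_\mu,\beta_\mu\gtrsim1$ and $I_\nu,\beta_\nu\gtrsim(1+|w_\nu|)^{-2}\gtrsim|H|^2$. On the other hand, $\gamma_\mu\gamma_\nu<1$ means that $\la I_\mu I_\nu<|H|^2$. This proves the first line, and the second then follows from \eqref{cycles}. By \eqref{greek} and \eqref{lower},
\begin{equation}\label{abW}
\alpha_\mu\beta_\mu\gtrsim W_\mu/|H|^2,
\end{equation}
so $W_\mu\lesssim1$. Taking norms in $L^2(\min\{t,1\}\,d\rho_\mu)$ gives $|g_\mu|\lesssim I_\mu^{1/2}+W_\mu^{1/2}\lesssim1$. The last integral in (2) equals $W_\mu+|g_\mu|^2$.

(3) By (1), $w_\mu$ is bounded, and $H=g_\mu q_\mu\to0$. As $q_\mu=\la w_\mu g_\mu+1-\la$, we may assume that either $|q_\mu|\lesssim|H|$ or $|g_\mu|\lesssim|H|$. In the first case $\beta_\mu\gtrsim|H|^{-2}$ by \eqref{lower}. In the second, $\rho_\mu$ is not a point mass, because $g_\mu\to0$, and so $\alpha_\mu\gtrsim|H|^{-2}$. In both cases
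$$V_\nu\lesssim\min\{\alpha_\nu,\beta_\nu\}\lesssim|H|^2\lesssim|w_\nu|^{-2},$$
that is, $|w_\nu|^4W_\nu\lesssim1$. By \eqref{var} and Fatou's lemma, $\rho_\nu$ has a finite variance.
\end{proof}

\subsection{Continuity and analyticity of the density}
Let $D=\det(1-\Delta_\mu\Delta_\nu)$ be the Jacobian determinant of \eqref{system}. It is bounded and does not vanish on $\C^+$, since $r(\Delta_\mu\Delta_\nu)\le r(S_\mu S_\nu)<1$.

\begin{lem}\label{lem:D}
Every sequence along which $|s|\asymp1$ and $G_1$ is bounded has a subsequence along which
$$|G_\kappa'(s)|\lesssim|D|^{-1}\qquad\text{and}\qquad|\Im G_\kappa(s)|\lesssim|D|^{1/2}+\eta.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:bdd}, whose estimates we use freely, we may assume that $w_\mu$ is bounded, and that $w_\nu$ is bounded or tends to infinity. Put $\eps=|D|^{1/2}$.

{\it Step 1: the derivative.} Differentiating \eqref{system} gives $(1-\Delta_\nu\Delta_\mu)u'=(1+\Delta_\nu)\one$. Let $J=\operatorname{diag}(1,-1)$. Since $h_{\mu,j}(u)/u_j$ depends only on $u_1u_2$, we have $\Delta_\mu Ju=Jh_\mu(u)$, and likewise for $\nu$. Hence $(1-\Delta_\nu\Delta_\mu)Ju=s(1+\Delta_\nu)J\one$. Taking the determinant of these two columns, and then exchanging the measures, we find
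$$D\,\frac{dw_\mu}{ds}=2s\det(1+\Delta_\nu),\qquad D\,\frac{dw_\nu}{ds}=2s\det(1+\Delta_\mu).$$
The right sides are $O(1)$ and $O(|H|^{-2})$. Therefore
$$|dM/ds|\le I_\mu|dw_\mu/ds|+I_\nu|dw_\nu/ds|\lesssim|D|^{-1}.$$
This gives the first bound, as $G_1=(1+M)/s$.

{\it Step 2: two consequences of Lemma \ref{lem:22}.} Take $P=\tilde S_\mu\tilde S_\nu$ and $Q=\tilde\Delta_\mu\tilde\Delta_\nu$. We have
$$P_{12}P_{21}\ge\alpha_\mu\beta_\mu\gamma_\nu^2+\beta_\mu\beta_\nu\gamma_\mu\gamma_\nu.$$
If $\rho_\mu$ is not a point mass, the first term is $\gtrsim1$ by \eqref{abW}. If it is a point mass, then $|g_\mu|\asymp1$, $|q_\mu|\asymp|H|$ and $\beta_\mu\gtrsim|H|^{-2}$, so the second term is $\gtrsim1$. Thus Lemma \ref{lem:22} applies. Each monomial of $Q_{11}$ and $Q_{12}Q_{21}$ is dominated in modulus by the corresponding monomial for $P$. Consequently
\begin{equation}\label{phases}
\gamma_\mu\gamma_\nu-\Re(c_\mu c_\nu)\lesssim\eps^2,\qquad\alpha_\mu\beta_\mu\gamma_\nu^2-\Re(a_\mu b_\mu c_\nu^2)\lesssim\eps^2.
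\end{equation}
As $|Z|^2-\Re Z^2=2(\Im Z)^2$, the first of these inequalities reads
\begin{equation}\label{double}
\iint tt'\,\big(\Im Z(t,t')\big)^2\,d\rho_\mu(t)\,d\rho_\nu(t')\lesssim\eps^2,\qquad Z(t,t')=\frac1{H(w_\mu-t)(w_\nu-t')}.
\end{equation}

{\it Step 3: if $\rho_\mu$ is not a point mass, then $|\Im w_\mu|\lesssim\eps$.} Suppose first that $\rho_\mu$ charges two disjoint compact subintervals $K_1,K_2$ of $(0,\infty)$. Fix a compact interval $K_3\subset(0,\infty)$ charged by $\rho_\nu$. By \eqref{double}, the bound $I_\nu\lesssim|H|^2$ and averaging, there is a point $(t_1,t_2,t')\in K_1\times K_2\times K_3$, depending on $s$, such that $|\Im Z(t_l,t')|\lesssim\eps$ for $l=1,2$ and $B=H(w_\nu-t')$ satisfies $|B|\gtrsim1$. The two numbers $1/Z(t_l,t')=B(w_\mu-t_l)$ are bounded, so their imaginary parts are $O(\eps)$. Subtracting them gives $|\Im B|\lesssim\eps$, and dividing one of them by $B$ gives $|\Im w_\mu|\lesssim\eps$.

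In the remaining case $\rho_\mu=(1-\theta)\delta_0+\theta\delta_{t_0}$, with $0<\theta<1$ and $t_0>0$. Both $\gamma_\mu\gamma_\nu$ and $\alpha_\mu\beta_\mu\gamma_\nu^2$ are $\asymp1$, so \eqref{phases} shows that $c_\mu c_\nu$ and $a_\mu b_\mu c_\nu^2$ have arguments $O(\eps)$ modulo $2\pi$. The same is then true of $c_\mu^2/(a_\mu b_\mu)$, which by \eqref{latin} is a positive multiple of $w_\mu^2$. So $|\Im w_\mu|\lesssim\eps$ again.

Since $I_\mu$ and $\int|w_\mu-t|^{-2}d\rho_\mu$ are bounded, it follows in both cases that
\begin{equation}\label{smallim}
|\Im M_\mu|+|\Im g_\mu|+|\Im H|\lesssim\eps.
\end{equation}

{\it Step 4: conclusion.} If $w_\nu$ is bounded, the two measures play the same role. If in addition neither $\rho_\mu$ nor $\rho_\nu$ is a point mass, then $|\Im M|\lesssim\eps$ by Step 3, and we are done. In all other cases we may assume that $\rho_\nu$ has a finite mean, either by exchanging the measures or by Lemma \ref{lem:bdd}(3). Put $N=M_\nu/H$. The Cauchy--Schwarz inequality for the finite measure $t'\,d\rho_\nu(t')$ shows that $N$ is bounded and, by \eqref{double}, that
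\begin{equation}\label{single}
\int t\,\Big(\Im\frac N{w_\mu-t}\Big)^2d\rho_\mu(t)\lesssim\eps^2.
\end{equation}

Suppose that $\rho_\mu$ is not a point mass. In the inequality
$$|\Im N|\le|w_\mu-t|\,\Big|\Im\frac N{w_\mu-t}\Big|+\frac{|N|\,|\Im w_\mu|}{|w_\mu-t|},$$
take $L^2(t\,d\rho_\mu)$ norms on a bounded set of positive mass. We obtain $|\Im N|\lesssim\eps$. By \eqref{smallim}, $M=M_\mu+NH$ has imaginary part $O(\eps)$, as required.

Suppose finally that $\rho_\mu$ is a point mass. Then $|g_\mu|\asymp1$, and \eqref{single} says that $|\Im(Ng_\mu)|\lesssim\eps$. By \eqref{scalar},
$$s/u_2=1+\la Ng_\mu,\qquad u_2=s-\la NG_1.$$
Hence $|u_2|\asymp1$ and $\Im u_2\lesssim\eps+\eta$. Also $|G_1|=|u_2g_\mu|\asymp1$, so $|G_2|\asymp|H|$. By \eqref{Imh} and \eqref{system},
$$\Im u_2\ge\beta_\nu\,\Im v_2\ge\beta_\nu\,\la I_\mu|G_2|^{-2}\,\Im u_1\gtrsim\Im u_1.$$
Now \eqref{ImG} gives $|\Im G_1|\lesssim\Im u_1+\Im u_2\lesssim\eps+\eta$.
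\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pair}(i) away from the origin]
Let $x\notin E\cup\{0\}$. By Lemma \ref{lem:blow}, $G_\kappa$ is bounded near $x$. Consider a subsequence as in Lemma \ref{lem:D}. If $|D|\ge\eta^{2/3}$, then $|G_\kappa'|\lesssim\eta^{-2/3}$. Otherwise $|G_\kappa'|\le|\Im G_\kappa|/\eta\lesssim\eta^{-2/3}$. So $\eta^{2/3}|G_\kappa'|$ cannot tend to infinity along any sequence in a small neighbourhood of $x$, and is therefore bounded there. The H\"older continuity follows from (B).

Assume now that $f(x)>0$. Then $G_1(x)$ and $G_2(x)$ are not real, so $u$ and $v$ are bounded near $x$ by \eqref{scalar}. By \eqref{lower}, the entries $S_{12},S_{21},S_{22}$ are $\gtrsim1$ for both measures. By \eqref{Imh} and \eqref{system}, the four numbers $\Im u_j,\Im v_j$ are therefore comparable, and $\Im u_1+\Im v_1\ge\Im F_1\gtrsim1$. Thus along some sequence $s\to x$, the pair $(u,v)$ tends to a solution in $\HH^2$ of \eqref{system} with $s=x$. By Lemma \ref{lem:D}, $D\ne0$ there. The implicit function theorem provides an analytic solution near $x$ with values in $\HH^2$, and by uniqueness it extends $(u,v)$. So $G_\kappa=G_{\mu,1}(u)$ is analytic at $x$.
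\end{proof}

\subsection{Study of the exceptional points}

\begin{proof}[Proof of Theorem \ref{th:pair}(ii) and (iii) for $x\ne0$]
We may take $x>0$. Let $s=x+i\eta$. If $x$ is an atom of $\kappa$, then $\eta/\Im F_1\to\kappa(\{x\})$, so $\kappa(\{x\})\le e(x)$ by Lemma \ref{lem:blow}.

Now let $x\in E$, say $e(x)=\mu(\{x\})+\nu(\{0\})-1\ge0$. Put
\begin{gather*}
\theta_j=2\la_j\mu(\{x\}),\qquad r_j=\la_j(1-\nu(\{0\}))\in(0,\tfrac12],\qquad\chi=\gamma_\mu\gamma_\nu,\\
X_j=|u_j-x|^2/\Im u_j,\qquad Y_j=|v_j|^2/\Im v_j.
\end{gather*}
The measure $\rho_{\mu,j}$ has mass $\theta_j$ at $x^2$, and $\rho_{\nu,j}$ has mass $1-r_j$ at $0$. Let $\phi^u_j,\psi^u_j$ refer to $\mu$, and $\phi_j^v$ to $\nu$. Then \eqref{system} can be written
$$v_j=i\eta+(u_j-x)\phi^u_j(x^2)+(u_k-x)\psi_j^u(x^2),\qquad u_j-x=i\eta+v_j\phi_j^v(0).$$
Since the functions $\phi$ have mean zero,
$$|\phi_j^u(x^2)|^2\le\frac{1-\theta_j}{\theta_j}(S_\mu)_{jj},\quad|\psi_j^u(x^2)|^2\le\frac{(S_\mu)_{jk}}{\theta_j},\quad|\phi_j^v(0)|^2\le\frac{r_j}{1-r_j}(S_\nu)_{jj}.$$
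Moreover $\eta+(S_\nu)_{jj}\Im v_j=\Im u_j-(S_\nu)_{jk}\Im v_k\le(1-\chi)\Im u_j$, because $(S_\nu)_{jk}(S_\mu)_{kj}=\chi$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{julia}
X_j+Y_j\le\eta+\frac{X_1+X_2}{\theta_j},\qquad(1+\chi)X_j\le\eta+\frac{r_j}{1-r_j}Y_j.
\end{equation}
Eliminating $Y_j$, we get $(1+\chi/2)X_j\le\eta+(r_j/\theta_j)(X_1+X_2)$. Summing over $j$ yields
\begin{equation}\label{sumX}
\Big(\frac{e(x)}{\mu(\{x\})}+\frac\chi2\Big)(X_1+X_2)\le2\eta.
\end{equation}
Note that $|u_1-x|\le X_1$, $|v_1|\le Y_1$ and $F_1=(u_1-x)+v_1-i\eta$.

If $e(x)>0$, then \eqref{julia} and \eqref{sumX} give $|F_1|\lesssim\eta$ and $\Im F_1\le(X_1+X_2)/\theta_1\le\eta/e(x)$. So $x$ is an atom of mass at least $e(x)$.

If $e(x)=0$, they give $|F_1|\lesssim\eta/\chi$. Along any sequence $\eta\to0$ with $G_1$ bounded, $\chi\gtrsim1$ by Lemma \ref{lem:bdd}. Along any sequence with $G_1\to\infty$, $\chi=\la I_\mu I_\nu/|H|^2\gtrsim|G_1|^{-4}$ by Lemma \ref{lem:blow} and \eqref{lower}. Hence $\chi\gtrsim(1+|G_1|)^{-4}$, and $|G_1|\gtrsim\eta^{-1/5}$ for small $\eta$. By (A), $f$ is unbounded near $x$.
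\end{proof}

\subsection{Study of the origin}

\begin{proof}[End of the proof of Theorem \ref{th:pair}]
Let $s=i\eta$ with $\eta\downarrow0$, so that $w_\mu,w_\nu<0$. On $(-\infty,0)$ the function $M_\mu$ decreases strictly from $0$ to $\mu(\{0\})-1$. We have $1+M\to\kappa(\{0\})$ and
$$H\to H_0=-\big(1-\la+\la\kappa(\{0\})\big)\int x^{-2}d\kappa(x)\in[-\infty,0).$$

If $H_0=-\infty$, then $0\in\supp\kappa$. Also $w_\mu=T(M_\mu)/H\to0$ and $w_\nu\to0$, so $\kappa(\{0\})=e(0)$. In particular $e(0)\ge0$.

If $H_0$ is finite, then $\kappa(\{0\})=0$, and $w_\mu,w_\nu$ are bounded. Along a sequence, $(M_\mu,M_\nu)$ tends to a pair $(m_\mu,m_\nu)$ of negative numbers with sum $-1$. Both lie in $(-1,0)$, so the limits $T(m_\mu)/H_0$ and $T(m_\nu)/H_0$ of $w_\mu$ and $w_\nu$ are negative. Hence $m_\mu>\mu(\{0\})-1$ and $m_\nu>\nu(\{0\})-1$, which gives $e(0)<0$. Take $M_\mu,M_\nu$ as local coordinates near these limits, and consider the equations
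$$\log(-H_\mu)=\log(-H_\nu),\qquad T(M_\mu+M_\nu)=zH_\mu.$$
Their Jacobian determinant at $z=0$ is $(1-\la)(\ell_\mu+\ell_\nu)$, where $\ell_\mu=1/p_\mu+\la/q_\mu-1/(wM_\mu')$. We have $0<wM_\mu'=-\E[\xi(1+\xi)]\le-m_\mu(1+m_\mu)$ by Jensen's inequality. Therefore
$$\ell_\mu\le\frac\la{1+\la m_\mu}+\frac1{m_\mu}<\frac1{1+m_\mu}+\frac1{m_\mu}=\frac1{m_\mu}-\frac1{m_\nu},$$
and by symmetry $\ell_\mu+\ell_\nu<0$. The implicit function theorem gives a real analytic solution near $z=0$. By local uniqueness it agrees with $(M_\mu,M_\nu)$ near the points $z=-\eta^2$ of our sequence, for small $\eta$. So $M_\kappa$ extends analytically to a neighbourhood of $0$, with real values on the real axis. Since $\kappa(\{0\})=0$, it follows that $0\notin\supp\kappa$.

This proves (i) and (ii) at the origin, and the first assertion of (iv). Finally, let $e(0)=0$ and put $\tilde g_\mu(w)=\int_{t>0}(w-t)^{-1}d\rho_\mu(t)$. For all $s\in\C^+$ we have $sG_1=1+M=w_\mu\tilde g_\mu+w_\nu\tilde g_\nu$. Multiplying by $H$, and using $Hw_\mu=T(M_\mu)$, we get
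\begin{equation}\label{crit}
G_1^2(1+\la M)=T(M_\mu)\tilde g_\mu+T(M_\nu)\tilde g_\nu,\qquad w_\mu=\frac{s\,T(M_\mu)}{G_1(1+\la M)}.
\end{equation}
By monotone convergence, $-\Im G_\kappa(i\eta)=|G_\kappa(i\eta)|\to A$. This settles the case $A=\infty$, by (A).

Suppose that $A<\infty$, and let $\Sigma=\{w:0<|w|\le\eps,\ |\arg(-w)|\le3\pi/4\}$. If $w_\mu,w_\nu\in\Sigma$, then \eqref{crit} and dominated convergence give $G_1=-iA+o(1)$, uniformly as $\eps\to0$. They also show that $w_\mu/(is)$ and $w_\nu/(is)$ are within $o(1)$ of positive constants. Fix a small $\eps$. If $|s|$ is small enough, it follows that $w_\mu$ and $w_\nu$ are interior to $\Sigma$. Thus, in a small half-disc centered at $0$, the set of $s$ with $w_\mu,w_\nu\in\Sigma$ is open, closed and nonempty, so it is the whole half-disc. Since $\eps$ is arbitrary, $G_\kappa(s)\to-iA$ as $s\to0$ in $\C^+$.
\end{proof}

\section{The regularizing measures}\label{sec:H}

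\subsection{Main result}
We need a way of producing zeros of the density. A {\it branch} of $\mu$ at $H_0\in\R$ is a function $R$, analytic near $H_0$ and real on the real axis, with the following property: for every $H\ne0$ near $H_0$, the point $w=T(HR(H))/H$ lies outside $\supp\rho_\mu\cup\{0\}$ and $M_\mu(w)=HR(H)$. We use two examples. For every $\mu$, the function $R_\mu(H)=C_\mu(H)/H$ is a branch at all small $H_0<0$. If $\rho_\mu=\delta_L$, then $2L/(1+\sqrt{1+4\la LH})$ is a branch at any given $H_0$, provided that $L>0$ is small.

\begin{lem}\label{lem:zero}
Let $\nu\neq\delta_0$, and let $K$ be a relatively compact subset of $(0,\infty)$ such that $\sup_{t_0\in K}\int(t_0-t)^{-2}d\rho_\nu(t)<\infty$. There is $\eps>0$ with the following property. Let $t_0\in K$ and $H_0=H_\nu(t_0)$, and let $R$ be a branch at $H_0$ of some $\mu\ne\delta_0$, with $|R(H_0)|+|R'(H_0)|\le\eps$. Then
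\begin{equation}\label{xt}
x^2=t_0+R(H_0)\big(T'(M_\nu(t_0))+\la H_0R(H_0)\big)
\end{equation}
defines a point $x\in(0,\infty)\setminus E$, and $\kappa=\mu\arc\nu$ satisfies
$$xG_\kappa(x)=1+M_\nu(t_0)+H_0R(H_0)\in\R,\qquad H_\kappa(x^2)=H_0.$$
Moreover, $w_\nu=t_0+iy$ along a path $s=x+idy+o(y)$, $y\downarrow0$, with $d>0$.
\end{lem}

\begin{proof}
For $w=t_0+iy$, put $m=M_\nu(w)$, $H=T(m)/w\neq0$, $R=R(H)$ and
\begin{gather*}
s=\big(w+R(T'(m)+\la HR)\big)^{1/2},\qquad G_j=\frac{1+\la_j(m+HR)}s,\\
v_j=s-\la_jRG_k,\qquad\frac1{u_j}=\frac{G_j}{1+\la_jHR}.
\end{gather*}
Since $Hs^2=T(m+HR)$, these are the quantities of Remark \ref{rmq:scalar}, and they solve \eqref{system}. By (D), each of the five numbers $s,v_j,-1/u_j$ has the form $c+idy+o(y)$ with $c,d$ real. The coefficients $d$ are continuous functions of $t_0$, $M_\nu(t_0)$, $M_\nu'(t_0)$, $R(H_0)$ and $R'(H_0)$, and the first three of these variables are bounded on $K$. When $R$ vanishes identically,
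$$s=v_j=\sqrt w,\qquad1/u_j=\la_jG_\nu(\sqrt w)+(1-\la_j)/\sqrt w,$$
and the five coefficients are bounded below on $K$ by a positive constant. So they remain positive when $\eps$ is small. For small $y$ we then have $s\in\C^+$ and $(u,v)\in\HH^2$, and Proposition \ref{prop:sub} gives $G_\kappa(s)=G_1$. Now let $y\downarrow0$. The limit is finite, so $x\notin E$ by (C) and Theorem \ref{th:pair}(iii).
\end{proof}

\begin{Th}\label{th:H}
For a symmetric probability measure $\mu$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu\arc\nu$ is $\la$-regular for every symmetric probability measure $\nu\neq\delta_0$.
\item[(b)] $\mu$ has no atom, $\int x^4d\mu(x)=\infty$, and $yG_\mu(y)\in\Lambda$ for every $y\neq0$ such that $\int(y-x)^{-2}d\mu(x)<\infty$.
\end{enumerate}
Consequently, $\mu$ satisfies {\rm(H$_\la$)} if and only if it is $\la$-regular and has an infinite fourth moment.
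\end{Th}

\begin{proof}
Assume (b), and let $\nu\ne\delta_0$. Then $E=\varnothing$. By Theorem \ref{th:pair} and \eqref{LambdaH}, it suffices to show that $H_\kappa(x^2)<0$ whenever $x\neq0$ and $G_\kappa(x)$ is real. Let $s\to x$. Since the fourth moment of $\mu$ is infinite, Lemma \ref{lem:bdd}(3) shows that $w_\mu$ is bounded. We may assume that it converges, say to $t_0$.

This limit is real. If $H_\kappa(x^2)=0$, this is because $H_\mu$ has no zero in $\Omega$. Otherwise $F_1$ and $F_2$ have finite real limits, so $u$ is bounded and $\Im u_j\le\Im F_j\to0$.

By Lemma \ref{lem:bdd}(2), the functions $1/(w_\mu-t)$ are bounded in $L^2(\rho_\mu)$. Hence $\int(t_0-t)^{-2}d\rho_\mu(t)<\infty$ and $g_\mu(w_\mu)\to g_\mu(t_0)$, so that
$$H_\kappa(x^2)=g_\mu(t_0)\big(\la t_0g_\mu(t_0)+1-\la\big).$$
If $t_0\le0$, this is negative because $g_\mu(t_0)<0$. If $t_0=y^2>0$, it is negative by (b) and \eqref{LambdaH}. This proves (a).

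Assume (a). Clearly $\mu\neq\delta_0$. If $\mu$ had an atom, then so would $\mu\arc\nu$ for $\nu(\{0\})$ close to $1$, by Theorem \ref{th:pair}(ii). Next, let $y\neq0$ satisfy $\int(y-x)^{-2}d\mu(x)<\infty$. Apply Lemma \ref{lem:zero} with the two measures exchanged, $K=\{y^2\}$ and $\rho_\nu=\delta_L$ for a small $L$. We get a point $x>0$ where $G_\kappa$ is real and $H_\kappa(x^2)=H_\mu(y^2)$. By (a) this value is negative, that is, $yG_\mu(y)\in\Lambda$.

Suppose finally that $\mu$ has a finite fourth moment. With $\zeta=1/w$, the function $n(\zeta)=wM_\mu(w)=\int t(1-\zeta t)^{-1}d\rho_\mu(t)$ is $C^1$ on $(-\infty,0]$. Since $H_\mu=\zeta T(\zeta n)$ and $R_\mu(H_\mu)=n/T(\zeta n)$, both $R_\mu$ and $R_\mu'$ are bounded near $0^-$. Take $\rho_\nu=\delta_1$ and $K=[\frac{1-\la}2,1-\la)$. On $K$ we have $M_\nu(t)=1/(t-1)\in(-1/\la,-1)$, so $H_\nu$ is negative and bounded. Property (a) is invariant under dilations of $\mu$, and dilating by $\sqrt\delta$ replaces $R_\mu(H)$ by $\delta R_\mu(\delta H)$. For small $\delta$, Lemma \ref{lem:zero} therefore applies at every $t_0\in K$, and the points \eqref{xt} stay in a compact subset of $(0,\infty)$. As $t_0\uparrow1-\la$, we have $M_\nu(t_0)\to-1/\la$ and $H_0\to0$. By continuity, a limit point $x$ satisfies $xG_\kappa(x)=1-1/\la$, which is real and not in $\Lambda$. This contradicts (a), and (b) is proved.

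For the last assertion, note that (H$_\la$) is the conjunction of (a) and of the $\la$-regularity of $\mu=\mu\arc\delta_0$. By (D), the latter implies the first and third conditions of (b).
\end{proof}

\subsection{Semigroups and examples}
By \cite{BG2}, recalled in \cite[Theorem 2.18]{BBG}, the continuous $\arc$-semigroups $(\mu_\tau)_{\tau\ge0}$ are given by
$$C_{\mu_\tau}=\tau C,\qquad C(H)=H\int\frac{1+y^2}{1-Hy^2}\,d\Gamma(y),\quad H\in\Omega,$$
where the L\'evy measure $\Gamma$ is any finite symmetric positive measure. By analytic continuation, $M_{\mu_\tau}=\tau C(H_{\mu_\tau})$ on $\Omega$. By \cite[Lemma 2.21(2)]{BBG},
\begin{equation}\label{atomsg}
\mu_\tau(\{0\})=\max\{0,1+\tau C(-\infty)\},\qquad C(-\infty)=-\int(1+y^{-2})\,d\Gamma(y).
\end{equation}

\begin{cor}\label{cor:sg}
The measures $\mu_\tau$ satisfy {\rm(H$_\la$)} for all $\tau>0$ if and only if
$$\int y^4\,d\Gamma(y)=\infty\qquad\text{and}\qquad\int\frac{d\Gamma(y)}{(y-y_0)^2}=\infty\quad\text{for every }y_0\in\R.$$
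\end{cor}

\begin{proof}
In this proof $M,H$ stand for $M_{\mu_\tau}(w),H_{\mu_\tau}(w)$. Let $w\to-\infty$ in the identity $wM=T(M)\,\tau C(H)/H$. By monotone convergence, $\mu_\tau$ has second moment $\sigma=\tau\int(1+y^2)d\Gamma$. When $\sigma<\infty$, the limit of $w(wM-\sigma)$ shows that the fourth moment is $(1+\la)\sigma^2+\tau\int y^2(1+y^2)d\Gamma$. So $\mu_\tau$ has a finite fourth moment exactly when $\Gamma$ does. We also record that
\begin{equation}\label{ImC}
\Im C(z)=\Im z\int\frac{1+y^2}{|1-zy^2|^2}\,d\Gamma(y),\qquad z\in\Omega.
\end{equation}

Suppose that the two conditions hold. By \eqref{atomsg}, $\mu_{\tau/2}(\{0\})=0$, so $\mu_\tau=\mu_{\tau/2}\arc\mu_{\tau/2}$ has no atom by Theorem \ref{th:pair}. On $\C^+$ we have $\Re M>-(1+\la)/(2\la)$. Indeed, at a point of equality $T(M)<0$, so $H\in\C^+$, while $M\in\C^-$; this contradicts \eqref{ImC}. Let $t_0>0$ satisfy $\int(t_0-t)^{-2}d\rho_{\mu_\tau}(t)<\infty$, and suppose that $H_0=H(t_0)\ge0$. Then $M(t_0)\ge-1$, so
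$$t_0H'(t_0)=T'(M(t_0))M'(t_0)-H_0<0.$$
By (D), as $w\to t_0$ vertically, $H$ tends to $H_0$ nontangentially and $\Im M/\Im H$ stays bounded. If $H_0>0$, then \eqref{ImC} and Fatou's lemma contradict the hypothesis at $y_0=H_0^{-1/2}$. If $H_0=0$, then $M=\tau C(H)\to0$, which contradicts $T(M(t_0))=0$. Thus every $\mu_\tau$ satisfies (b), and hence (a). In particular $\mu_\tau=\mu_{\tau/2}\arc\mu_{\tau/2}$ is $\la$-regular, and (H$_\la$) holds.

Conversely, (H$_\la$) for all $\tau$ implies the moment condition and, by \eqref{atomsg}, the condition at $y_0=0$. Suppose that the integral is finite for some $y_0\ne0$, and put $H_0=y_0^{-2}$. On the circle $|z|=H_0$ we have $|1-zy^2|\ge|1-H_0y^2|$. So $C$ is continuous on this circle, and $|\Im C(z)|\lesssim|\Im z|$ there. For small $\tau$, the function $\omega(z)=T(\tau C(z))/z$ therefore maps $[-H_0,0)$ into $(-\infty,0)$ and the open lower half of the circle into $\C^+$. The identity $M(\omega(z))=\tau C(z)$ holds near $0^-$ and continues analytically along this path. Letting $z\to H_0$, we reach a point $\omega(H_0)>0$ at which $M$ has a real limit and $H$ has the limit $H_0>0$. So $\mu_\tau$ is not $\la$-regular.
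\end{proof}

\noindent{\bf Examples.}
\begin{enumerate}
\item A symmetric law with a positive analytic density on $\R$ satisfies (H$_\la$) exactly when its fourth moment is infinite. The density proportional to $(1+x^2)^{-2}$ is an example with finite variance.
\item The L\'evy measure $(1+y^2)^{-2}dy$ gives a semigroup with finite variance which satisfies (H$_\la$). For (H) in the square case this is impossible \cite{BBG,HW}.
\item The $\arc$-stable laws of index $\alpha\in(0,2)$ have L\'evy measures proportional to $|y|^{1-\alpha}(1+y^2)^{-1}dy$, and all satisfy (H$_\la$). The hypotheses of \cite[Proposition 4.10]{BBG} cover only $\alpha\in[1,2)$.
\item If $C(-\infty)<-1$, then $\mu_{1/2}(\{0\})<1/2$. By Theorem \ref{th:pair}, applied first to $\mu_{1/2}\arc\mu_{1/2}$, the measure $\mu_1\arc\nu$ has for every $\nu$ a locally $1/3$-H\"older density, analytic where it is positive. This contains \cite[Corollary 4.6 and Proposition 4.10]{BBG}, whose hypotheses force $C(-\infty)=-\infty$.
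\end{enumerate}

\subsection{Two results of non existence}\label{sec:neg}
The first result shows that no measure regularizes into densities which are analytic almost everywhere. It also shows that no subinterval can be removed from $\Lambda$ in the definition of (H$_\la$).

\begin{propo}\label{prop:cantor}
Let $\mu\neq\delta_0$, and let $\Lambda'\subset\Lambda$ be a nonempty open interval. There are a compactly supported symmetric $\nu\neq\delta_0$ and a Cantor set $\mathcal Z\subset(0,\infty)\setminus E$ of positive Lebesgue measure such that, at every $x\in\mathcal Z$, the density of $\kappa=\mu\arc\nu$ vanishes and is not analytic, and $xG_\kappa(x)\in\Lambda'$.
\end{propo}

\begin{proof}
Choose a nondegenerate compact interval $U\subset(0,1-\la)$ which $t\mapsto t/(t-1)$ maps into $\Lambda'$, and a Cantor set $K\subset U$ of positive measure. Let $\sigma$ be the probability measure on $U$ with density proportional to $\operatorname{dist}(t,K)^2$, and put $\rho_\nu=(1-\theta)\delta_1+\theta\sigma$. Then $K$ satisfies the hypothesis of Lemma \ref{lem:zero}, and $M_\nu$ is Lipschitz on $K$ by the Cauchy--Schwarz inequality. For small $\theta>0$, the set $1+M_\nu(K)$ is a compact subset of $\Lambda'$, so $H_\nu(K)$ is a compact subset of $(-\infty,0)$.

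Since $\arc$ commutes with dilations, we may dilate $\mu$ by a small factor $\sqrt\delta$. By \eqref{Csmall}, the branch $\delta R_\mu(\delta H)$ tends to $0$ in $C^1$ on compact subsets of $(-\infty,0)$ as $\delta\to0$. For small $\delta$, Lemma \ref{lem:zero} thus applies at all $t_0\in K$, and the map $t_0\mapsto x$ given by \eqref{xt} is bi-Lipschitz. Its image $\mathcal Z$ is a Cantor set of positive measure, on which $xG_\kappa(x)\in\Lambda'$ and the density vanishes.

Suppose that the density is analytic at the point $x\in\mathcal Z$ corresponding to $t_0$. As $x$ is not an isolated zero, the density vanishes on an interval around $x$. On a smaller interval $G_1$ and $G_2$ are real and nonzero. Since $0<\Im v_j\le\Im F_j$, the reflection principle extends $v_1$ and $v_2$ analytically across it, with real values. The same holds for $w_\nu=v_1v_2$ and $M_\nu(w_\nu)=v_1G_1-1$. By the last assertion of Lemma \ref{lem:zero}, $w_\nu(x)=t_0$ and $w_\nu'(x)>0$. So $M_\nu$ extends analytically across $t_0$ with real values, which is absurd because $t_0\in U\subset\supp\rho_\nu$.
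\end{proof}

The second result shows that no measure regularizes beyond the exponent $1/3$.

\begin{propo}\label{prop:cusp}
For every $\mu\neq\delta_0$ there are a finitely supported symmetric $\nu\neq\delta_0$ and a point $x\notin E$ near which the density of $\kappa=\mu\arc\nu$ is not $\theta$-H\"older for any $\theta>1/3$.
\end{propo}

\begin{proof}
Fix $m_0\in(-1/\la,-1)$. Let $t_0>0$, and let $\xi$ be a random variable with finitely many values, all in $\R\setminus[-1,0]$, with mean $m_0$ and variance $V$. Take for $\rho_\nu$ the law of $t=t_0\xi/(1+\xi)>0$, so that $\xi=t/(t_0-t)$. Then
$$M_\nu(t_0)=m_0,\qquad t_0M_\nu'(t_0)=-\E[\xi(1+\xi)],\qquad t_0^2M_\nu''(t_0)=2\,\E[\xi(1+\xi)^2].$$
By \eqref{greek}, $\tilde S_\nu(t_0)$ is a matrix $\tilde S(V)$ which depends only on $V$, continuously, and whose entries tend to infinity with $V$.

As $w\to-\infty$, $\tilde S_\mu(w)\to0$. Choose $w_0<0$ so far out that $C_\mu(H_\mu(w))=M_\mu(w)$ near $w_0$, $m_0+M_\mu(w_0)>-1/\la$ and $r(\tilde S_\mu(w_0)\tilde S(0))<1$. Then choose $V_*>0$ with $r(\tilde S_\mu(w_0)\tilde S(V_*))=1$, and put $t_0=T(m_0)/H_\mu(w_0)>0$. The function
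$$\Psi(w,m)=\Big(\frac{T(m+C_\mu(H))}H\Big)^{1/2},\qquad H=\frac{T(m)}w,$$
is analytic near $(t_0,m_0)$, and its value $x$ at that point is positive. For $w$ near $t_0$, Remark \ref{rmq:scalar} gives an analytic family of solutions $(u(w),v(w))$ of \eqref{system}, with $v_1v_2=w$ and $s(w)=\Psi(w,M_\nu(w))$. It is real for real $w$. Denoting derivatives at $t_0$ by dots, we have $\dot v\neq0$ and
$$\begin{pmatrix}\dot u\\ \dot v\end{pmatrix}=\dot s\begin{pmatrix}\one\\ \one\end{pmatrix}+\mathcal A\begin{pmatrix}\dot u\\ \dot v\end{pmatrix},\qquad\mathcal A=\begin{pmatrix}0&S_\nu\\ S_\mu&0\end{pmatrix}.$$
The nonnegative matrix $\mathcal A$ is irreducible, because $S_{12},S_{21},S_{22}>0$ for both measures.

If $V=0$, then $r(\mathcal A)<1$, so $\dot s\ne0$. If $V=V_*$, then $r(\mathcal A)=1$. Pairing with a left Perron vector gives $\dot s=0$, and so $(\dot u,\dot v)$ is a nonzero multiple of a positive vector. Since $\dot s=\partial_w\Psi+M_\nu'(t_0)\,\partial_m\Psi$, comparison of the two cases shows that $\partial_m\Psi(t_0,m_0)\ne0$.

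To realize $V=V_*$, let $\xi-m_0$ take the values $L_1,-L_2,0$ with probabilities
$$\frac{V_*}{L_1(L_1+L_2)},\qquad\frac{V_*}{L_2(L_1+L_2)},\qquad1-\frac{V_*}{L_1L_2},$$
where $L_1,L_2$ are large. The third central moment is $V_*(L_1-L_2)$. Now $\ddot s$ is the sum of $M_\nu''(t_0)\,\partial_m\Psi$ and of terms independent of $L_1,L_2$. We may thus fix $L_1-L_2$ so that $\ddot s=0$. The equation $\Psi(w,M_\nu(w))\equiv x$ determines $M_\nu$, so it holds for at most one of the remaining choices. For any other choice, $s(w)-x\sim c(w-t_0)^n$ with $c\ne0$ and $n\ge3$.

The directions $\zeta$ such that $\zeta\dot u,\zeta\dot v\in\HH$ form an open half-plane, and one of them satisfies $c\zeta^n\in\C^+$. For $w=t_0+y\zeta$ with small $y>0$, we have $s\in\C^+$ and $(u,v)\in\HH^2$. Hence $1/G_\kappa(s)=u_1+v_1-s$. This has a nonzero limit as $y\downarrow0$, so $x\notin E$ by (C) and Theorem \ref{th:pair}(iii). As $\dot u_1+\dot v_1\neq0$, we obtain
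$$|G_\kappa(s)-G_\kappa(x)|\asymp y\gtrsim|s-x|^{1/3}.$$
The proposition now follows from (B).
\end{proof}

\end{document}
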